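\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\ind}{\mathrm{ind}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[]{Characterization of Accelerating and Retarding Anomalous Diffusion by the Mean Squared Displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fractional Langevin-like equations with several derivative terms and several fractional Gaussian noises serve as models of accelerating and retarding anomalous diffusion. Their mean squared displacement is studied here at all times, for multi-term and distributed-order equations. It is shown to agree with an explicit integral, up to factors that do not depend on the derivative terms. All sequences of diffusion exponents that multi-term equations can produce are determined, together with the least number of terms required. Finally, the mean squared displacement on any time interval is shown to determine the law of the process within this class if and only if the equation contains at least two orders of derivative. In that case it also determines the derivative terms and the noise, up to a scale factor and one explicit duality.
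\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Diffusion in a complex medium is usually classified by the exponent $\beta$ in the law $\sigma^2(t)\sim t^\beta$ for the mean squared displacement (MSD) \cite{MK}. Often one exponent is not enough. Telomeres in the cell nucleus \cite{Bronstein} and lipids in a bilayer \cite{Molina} pass through regimes with different exponents. The diffusion is called accelerating when the exponent rises and retarding when it falls.

Such crossovers can be described by diffusion equations \cite{CGS} or Langevin equations \cite{EL11} of distributed order. Eab and Lim \cite{EL12} introduced a Gaussian model with several fractional derivatives and several independent fractional Gaussian noises. For one or two derivative terms they obtained the short and long time limits of the MSD, and found that additional noises accelerate the diffusion while an additional derivative retards it. Later work has treated mixtures of noises that obey the fluctuation-dissipation relation \cite{ST,Tomovski}, the long time behavior of the equilibrium generalized Langevin equation \cite{MN}, and aging for a single derivative driven by white noise \cite{Wei}. In these settings the noise is either white or tied to the friction. When the two are unrelated, the limits in \cite{EL12} leave open what happens at intermediate times and which sequences of regimes can occur.

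There is also an inverse question. As stressed in \cite{EL12}, the MSD does not in general fix a Gaussian process. For stationary linear systems even the full correlation function fails to separate the response from the noise \cite{Lucente,Netz}. Uniqueness theorems are known for the weight function of a deterministic distributed-order equation \cite{RZ,LLY}, where the datum is a linear response. Here the datum is quadratic in the response, and the noise is a second unknown.

This paper treats both questions for the whole class of \cite{EL12} and for its distributed-order extension. Section \ref{sec:bounds} gives two-sided bounds for the MSD at all times. Section \ref{sec:stages} shows that a sequence of exponents can be produced by a multi-term equation exactly when its total rise $U$ and its first exponent $\beta_0$ satisfy $U<2$ and $\beta_0+U<4$. Section \ref{sec:unique} contains the main result: as soon as two orders of derivative are present, the MSD of the process started from rest determines its law.

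\section{Multi-fractional equations and their Green functions}
\label{sec:model}
We consider the equation
\begin{equation}
\int_{(0,2]}D^\alpha x(t)\,\varphi(\rmd\alpha)=\xi(t),\qquad t>0,
\label{model}
\end{equation}
where $D^\alpha$ is the Riemann-Liouville or Caputo derivative. As in \cite{EL12} all initial values are zero. Thus $D^\alpha$ multiplies Laplace transforms by $s^\alpha$, and the MSD is the variance of $x(t)$. The noise is a centered generalized Gaussian process with
\begin{equation}\fl\qquad
\bigl<\xi(f)^2\bigr>=\|f\|^2=\frac1{2\pi}\int_{\mathbb R}|\mathcal Ff(\omega)|^2S(\omega)\,\rmd\omega,
\qquad S(\omega)=\int|\omega|^{\gamma-1}\psi(\rmd\gamma),
\label{norm}
\end{equation}
where $\mathcal Ff(\omega)=\int\rme^{-\rmi\omega u}f(u)\,\rmd u$. The weights $\varphi$ and $\psi$ are nonzero finite positive measures, and $\psi$ has compact support in $(0,2)$. We write $\alpha_\pm$ and $\gamma_\pm$ for the upper and lower ends of their supports, so that $\alpha_-=0$ is allowed. To have a finite variance we assume
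\begin{equation}
2\alpha_+>\gamma_+ .
\label{exist}
\end{equation}
A pair $(\varphi,\psi)$ with these properties will be called a model. The multi-term equation $\sum_{i=1}^m a_iD^{\alpha_i}x=\sum_{j=1}^n c_j\xi_{\gamma_j}$ of \cite{EL12} corresponds to $\varphi=\sum a_i\delta_{\alpha_i}$ and $\psi=\sum c_j^2\delta_{\gamma_j}$. The noise $\xi_\gamma$ has Hurst index $1-\gamma/2$.

On the Riemann surface $\Lambda$ of the logarithm define
\begin{equation}
A(s)=\int s^\alpha\varphi(\rmd\alpha),\qquad
C(s)=\int\frac{s^{\gamma-1}}{2\sin(\pi\gamma/2)}\,\psi(\rmd\gamma),
\end{equation}
so that $S(\omega)=C(\rmi\omega)+C(-\rmi\omega)$. The probability measure $r^\alpha\varphi(\rmd\alpha)/A(r)$ concentrates at $\alpha_+$ as $r\to\infty$ and at $\alpha_-$ as $r\to0$, and similarly for $\psi$. In these two limits, therefore,
\begin{equation}
\frac{A(rz)}{A(r)}\to z^{\alpha_\pm},\qquad \frac{C(rz)}{C(r)}\to z^{\gamma_\pm-1},
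\label{regvar}
\end{equation}
locally uniformly in $z\in\Lambda$. It follows that in any bounded range of $\arg s$ the function $A$ has finitely many zeros, and $|A(s)|\ge A(|s|)/2$ for small and for large $|s|$.

For $|\arg s|<\pi/2$ we have $\mathrm{Re}\,[A(s)/s]>0$. This extends to $\arg s=\pm\pi/2$ unless $A$ is a multiple of $s^2$. Hence $|A(s)|\ge\mathrm{const}\cdot A(|s|)$ in some sector $|\arg s|\le\pi/2+\varepsilon$.

Note also that $A(\rme^z)$ is an entire function of exponential type. By Hadamard's factorization theorem, two such functions $A$ with the same zeros and multiplicities differ by a factor $\kappa s^\rho$, where $\kappa>0$ and $\rho$ is real. In particular, $A$ has a zero on $\Lambda$ unless $\varphi$ is a point mass.

Let $G$ and $G_C$ be the inverse Laplace transforms of $1/A$ and $C/A$. We take the inversion contour along the rays $\arg s=\pm(\pi/2+\varepsilon)$, joined by an arc of radius $1/t$. The substitution $s=z/t$, dominated convergence and Hankel's formula for $1/\Gamma$ give
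\begin{equation}\fl
G(t)=\frac{1}{tA(1/t)}\Bigl[\frac1{\Gamma(\alpha_\pm)}+o(1)\Bigr],\quad
G_C(t)=\frac{C(1/t)}{tA(1/t)}\Bigl[\frac1{\Gamma(\alpha_\pm+1-\gamma_\pm)}+o(1)\Bigr].
\label{Gasym}
\end{equation}
The upper sign refers to $t\to0$ and the lower sign to $t\to\infty$. Write $\ind_0f$ and $\ind_\infty f$ for the upper limit of $\log|f(t)|/\log t$ at the two ends. Then
\begin{eqnarray}
\ind_0G=\alpha_+-1,\qquad &\ind_0G_C=\alpha_+-\gamma_+,\label{ind0}\\
\ind_\infty G=\alpha_--1,\qquad &\ind_\infty G_C\le\alpha_--\gamma_-,\label{indinf}
\end{eqnarray}
and the indices in (\ref{ind0}) are true limits. When $\alpha_-=0$, the value of $\ind_\infty G$ follows by applying the same argument to $tG(t)$, whose transform is $A'/A^2$. The inequality in (\ref{indinf}) is an equality if $\alpha_-\ge1$ or $\gamma_+\le1$. Indeed, in these cases either $\alpha_-+1-\gamma_->0$, or the noise is white and $G_C$ is a multiple of $G$.

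Next we need to know how truncation in time affects the norm (\ref{norm}). For real integrable $f$ with $\|f\|<\infty$,
\begin{equation}
\|f\one_{(-\infty,t]}\|\le M\|f\|,\qquad M=\max_\pm\frac1{\sin(\pi\gamma_\pm/2)} .
\label{trunc}
\end{equation}
This is a case of the Helson-Szeg\H{o} theorem \cite{HS}, and it has a short direct proof. It suffices to take $t=0$ and a single $\gamma$. Assume first that $f'$ is integrable, and let $f_\pm$ be the parts of $f$ on the two half-lines. The product $\Phi=\mathcal Ff_+\,\overline{\mathcal Ff_-}$ extends analytically to the lower half-plane, where it is $O((1+|\omega|)^{-2})$. Hence $\int\Phi(\omega)(\rmi\omega)^{\gamma-1}\rmd\omega=0$. For real $\omega$,
\[
\bigl||\omega|^{\gamma-1}-\sin(\pi\gamma/2)(\rmi\omega)^{\gamma-1}\bigr|=|\cos(\pi\gamma/2)|\,|\omega|^{\gamma-1}.
\]
So the inner product of $f_+$ and $f_-$ is at most $|\cos(\pi\gamma/2)|\,\|f_+\|\|f_-\|$ in modulus, which gives $\|f\|\ge\sin(\pi\gamma/2)\|f_-\|$. Mollification and Fatou's lemma extend this to general $f$. The same approximation shows that $f\one_{(-\infty,t]}$ is continuous in $t$ in this norm.

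The solution of (\ref{model}) is $x(t)=\int_0^tG(t-u)\xi(u)\,\rmd u$, so that $\sigma(t)=\|G\one_{[0,t]}\|$. In section \ref{sec:bounds} we show from (\ref{trunc}) that this norm is finite and grows at most polynomially. The covariance $K$ is then continuous, and its double Laplace transform is
\[
\frac{1}{2\pi A(z)A(z')}\int_{\mathbb R}\frac{S(\omega)\,\rmd\omega}{(z+\rmi\omega)(z'-\rmi\omega)}
=\frac{C(z)+C(z')}{(z+z')A(z)A(z')} .
\]
Inversion gives the formula used in \cite{EL12},
\begin{equation}\fl\qquad
K(t,t')=\int_0^{\min(t,t')}\bigl[G(t-v)G_C(t'-v)+G_C(t-v)G(t'-v)\bigr]\rmd v ,
\label{cov}
\end{equation}
whose right side is continuous by (\ref{exist}), (\ref{ind0}) and H\"older's inequality. In particular,
\begin{equation}
\frac{\rmd}{\rmd t}\sigma^2(t)=2G(t)G_C(t).
\label{product}
\end{equation}

\section{Mean Squared Displacement at All Times}
\label{sec:bounds}
We compare the MSD with
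\begin{equation}
V(t)=\frac1{2\pi}\int_{\mathbb R}\frac{S(\omega)\,\rmd\omega}{|A(1/t+\rmi\omega)|^2},
\end{equation}
which is finite by (\ref{exist}). It equals $\|g_t\|^2$, where $g_t(u)=\rme^{-u/t}G(u)$ for $u>0$ and $g_t(u)=0$ otherwise.

Since $\mathrm{Re}\,[A(s)/s]>0$, the function $\sqrt A$ maps the right half-plane into itself. The Schwarz-Pick lemma then gives $|A'(s)/A(s)|\le2/\mathrm{Re}\,s$. Integration along horizontal segments yields
\begin{equation}
V(vt)\le v^4V(t),\qquad v\ge1,
\label{doubling}
\end{equation}
whatever the weight $\varphi$.

For the upper bound we use the identity
\[
G\one_{[0,t]}=\rme\,g_t\one_{[0,t]}-\int_0^1\rme^v g_t\one_{[0,vt]}\,\rmd v .
\]
By (\ref{trunc}) and Minkowski's inequality,
\begin{equation}
\sigma(t)\le(2\rme-1)MV(t)^{1/2}\le5MV(t)^{1/2}.
\label{upper}
\end{equation}

The lower bound uses a device familiar from Tauberian theory \cite{BGT}. Put $L=8+2\log M$ and $\tau=t/L$. From $g_\tau=\int_0^\infty\rme^{-v}G\one_{[0,v\tau]}\,\rmd v$ one gets
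\[
V(\tau)^{1/2}\le\int_0^\infty\rme^{-v}\sigma(v\tau)\,\rmd v .
\]
For $v\le L$, (\ref{trunc}) gives $\sigma(v\tau)\le M\sigma(t)$. For $v>L$, (\ref{doubling}) and (\ref{upper}) give $\sigma(v\tau)\le5Mv^2V(\tau)^{1/2}$. With our choice of $L$,
\[
5M\int_L^\infty v^2\rme^{-v}\rmd v=5M(L^2+2L+2)\rme^{-L}\le\frac12 .
\]
Therefore $V(\tau)^{1/2}\le2M\sigma(t)$, and (\ref{doubling}) leads to the first result.

\medskip\noindent\textbf{(I)} \emph{For every model and every $t>0$,}
\begin{equation}
\frac{V(t)}{4M^2(8+2\log M)^4}\le\sigma^2(t)\le25M^2V(t).
\label{bounds}
\end{equation}

The constants are not optimal, but they involve only $\gamma_\pm$. They do not depend on the number, orders or sizes of the derivative terms. Thus (\ref{bounds}) holds through every crossover, including the nearly undamped oscillations that arise when orders close to $0$ and $2$ are both present.

The bound simplifies when $\delta=\alpha_+-\alpha_-<2$, as is the case for every multi-term equation. For $\mathrm{Re}\,s>0$ the numbers $s^\alpha$ then lie in a sector of opening $\pi\delta/2$, so that
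\[
\cos(\pi\delta/4)A(|s|)\le|A(s)|\le A(|s|).
\]
Hence $|A(1/t+\rmi\omega)|$ may be replaced by $A(\max(1/t,|\omega|))$. The frequencies below $1/t$ then contribute at most $S(1/t)/(\gamma_-tA(1/t)^2)$, and this is bounded by $32/\gamma_-$ times the contribution of $[1/t,2/t]$. Writing $\asymp$ for two-sided bounds, we obtain
\begin{equation}
\sigma^2(t)\asymp\int_{1/t}^\infty\frac{S(\omega)}{A(\omega)^2}\,\rmd\omega,\qquad t>0,
\label{simple}
\end{equation}
with constants depending only on $\gamma_\pm$ and $\delta$.

At the two ends of the time axis the constants are exact. Integration of (\ref{product}), using (\ref{Gasym}) and Karamata's theorem \cite{BGT}, gives
\begin{equation}
\sigma^2(t)\sim\frac{2\,C(1/t)}{(2\alpha_\pm-\gamma_\pm)\Gamma(\alpha_\pm)\Gamma(\alpha_\pm+1-\gamma_\pm)\,tA(1/t)^2}.
\end{equation}
This holds as $t\to0$, and as $t\to\infty$ provided $2\alpha_->\gamma_-$. It extends the limits of \cite{EL12} to all models. If $2\alpha_-<\gamma_-$, the MSD tends to a finite limit, which is positive by (\ref{bounds}). For a multi-term equation with $2\alpha_-=\gamma_-$ one finds $\sigma^2(t)\sim(c^2/\pi a^2)\log t$, where $a$ and $c$ are the coefficients belonging to $\alpha_-$ and $\gamma_-$.

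\section{Successive Accelerating and Retarding Stages}
\label{sec:stages}
We now ask which successions of regimes a multi-term equation can produce. Let $\beta_0,\ldots,\beta_N$ be nonnegative exponents, with $\beta_0>0$ and $\beta_k\ne\beta_{k-1}$. A zero exponent describes a plateau. Given crossover times $0<t_1<\cdots<t_N$, let $w(t)$ be the continuous function that equals $t^{\beta_0}$ up to $t_1$ and is proportional to $t^{\beta_k}$ on $[t_k,t_{k+1})$, where $t_{N+1}=\infty$.

We call the sequence attainable if there are orders $\alpha_1,\ldots,\alpha_m$ and $\gamma_1,\ldots,\gamma_n$, and a constant $B$, such that for every choice of crossover times some positive coefficients $a_i,c_j$ give
\begin{equation}
B^{-1}w(t)\le\sigma^2(t)\le Bw(t),\qquad t>0 .
\label{attain}
\end{equation}
Let $N_\uparrow$ and $N_\downarrow$ be the numbers of rises and falls in the sequence, and let
\begin{equation}
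U=\sum_{k=1}^N\max(\beta_k-\beta_{k-1},0)
\end{equation}
be its total rise.

With $y=\log t$, put
\begin{equation}
h(y)=\max_j\,(\log c_j^2-\gamma_jy)-2\max_i\,(\log a_i-\alpha_iy).
\label{hdef}
\end{equation}
At $\omega=\rme^{-y}$ the quantity $\omega S(\omega)/A(\omega)^2$ lies between $\rme^{h(y)}/m^2$ and $n\rme^{h(y)}$. So (\ref{simple}) becomes
\begin{equation}
\sigma^2(\rme^y)\asymp J(y)=\int_{-\infty}^y\rme^{h(y')}\rmd y',
\label{J}
\end{equation}
with constants independent of the coefficients. The function $h$ is piecewise linear with at most $m+n-2$ corners. Its slope is $2\alpha(y)-\gamma(y)$, where $\alpha(y)$ and $\gamma(y)$ are the maximizing orders in (\ref{hdef}), and both are nonincreasing in $y$. Since $|h'|\le4$, we have $J(y)\ge\rme^{h(y)}/4$.

Suppose first that the sequence is attainable. Take $t_k=\rme^{k\ell}$ and consider the windows $W_k=[k\ell,(k+1)\ell]$, $0\le k\le N$. All error terms below are uniform in $\ell$. From (\ref{attain}) and (\ref{J}) we get $h\le\log w+O(1)$ everywhere.

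If $\beta_k>0$, there is a length $d$, independent of $\ell$, such that $J(y+d)\ge2J(y)$ whenever $y$ and $y+d$ lie in $W_k$. Then $\int_y^{y+d}\rme^h\ge J(y+d)/2$. Together with $|h'|\le4$ this shows that $h=\log w+O(1)$ throughout $W_k$. Now $h$ is linear on a part of $W_k$ of length at least $\ell/(m+n)$, and its slopes belong to the fixed finite set $\{2\alpha_i-\gamma_j\}$. For large $\ell$ there is therefore a point $y_k$ inside $W_k$ with $h'(y_k)=\beta_k$.

If $\beta_k=0$, then $\beta_{k-1}>0$, so $h=\log w+O(1)$ at the left end of $W_k$. Hence $h$ gains at most $O(1)$ across $W_k$, and for large $\ell$ there is a point $y_k$ inside $W_k$ with $h'(y_k)\le0$.

At a fall of the sequence we have $h'(y_k)<h'(y_{k-1})$, which forces $\alpha(y_k)<\alpha(y_{k-1})$. At a rise we have
\[
\gamma(y_{k-1})-\gamma(y_k)\ge h'(y_k)-h'(y_{k-1})\ge\beta_k-\beta_{k-1}.
\]
Thus $m\ge1+N_\downarrow$, $n\ge1+N_\uparrow$ and $U<\gamma(y_0)<2$. Moreover $\beta_0+U<\beta_0+\gamma(y_0)=2\alpha(y_0)\le4$.

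Conversely, suppose $U<2$ and $\beta_0+U<4$. Choose $\gamma_*$ and $\eta>0$ with
\[
U+(N+1)\eta<\gamma_*<\min(2,4-\beta_0).
\]
Given the crossover times, let $h=\log w$ on every stage with $\beta_k>0$. On a plateau let $h$ descend with slope $-\eta$. If another stage follows, let the descent continue until it meets the straight line that represents that stage, and let $h$ follow this line from there on. Then $h$ has $N+1$ linear pieces, whose slopes are the $\beta_k$ with each zero replaced by $-\eta$, and $\sup_{y'\le y}h(y')=\log w(\rme^y)$.

Each piece contributes to $J(y)$ at most $w(\rme^y)$ divided by the modulus of its slope. Also $J(y)\ge w(\rme^y)/4$. So $J\asymp w$ uniformly in the crossover times.

It remains to write $h$ in the form (\ref{hdef}). Start with $\gamma=\gamma_*$ and $\alpha=(\beta_0+\gamma_*)/2<2$. At each rise of $h'$ lower $\gamma$ by the amount of the rise, and at each fall lower $\alpha$ by half the amount of the fall. The last value of $\gamma$ exceeds $\eta$. The last value of $2\alpha=h'+\gamma$ is therefore positive, and all the orders are admissible. Primitives of $-\gamma(y)$ and $-\alpha(y)$ are convex broken lines, and each is the maximum of the lines extending its segments. With a suitable additive constant, the intercepts of these lines give the coefficients in (\ref{hdef}). We have obtained the second result.

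\medskip\noindent\textbf{(II)} \emph{The sequence $\beta_0,\ldots,\beta_N$ is attainable if and only if}
\begin{equation}
U<2\qquad\textrm{and}\qquad\beta_0+U<4 .
\end{equation}
\emph{It then requires at least $1+N_\downarrow$ derivative terms and $1+N_\uparrow$ noises, and these numbers suffice simultaneously.}
\medskip

The two-stage examples of \cite{EL12} correspond to $N=1$. As a further example, the sequence $(2,0,1)$ describes ballistic motion, caging and normal diffusion. It is attained with two derivatives and two noises. On the other hand, $(1,0,1,0,1)$ has $U=2$ and is not attainable with any number of terms.

If only white or persistent noises are admitted ($\gamma_j\le1$), the same argument replaces $U<2$ by $U<1$. Release from a plateau into normal diffusion thus needs an anti-persistent component in the noise.

\section{Determination of the Process by Its Mean Squared Displacement}
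\label{sec:unique}
Let $(\varphi,\psi)$ be a model in which $\varphi$ is not a point mass. Let $(\hat\varphi,\hat\psi)$ be any model with the same MSD on some interval. Put
\[
F_1=1/A,\qquad F_2=C/A,\qquad F_3=1/\hat A,\qquad F_4=\hat C/\hat A,
\]
and let $f_1=G$, $f_2=G_C$, $f_3=\hat G$, $f_4=\hat G_C$ be the inverse transforms. As shown below, the $f_j$ extend analytically to $\Lambda$. By (\ref{product}),
\begin{equation}
f_1f_2=f_3f_4
\label{equal}
\end{equation}
on all of $\Lambda$. We shall prove that the two factorizations agree up to constants and order.

The zeros of $A$ produce exponential terms in the $f_j$, and these terms change abruptly as $\arg t$ varies. This is the Stokes phenomenon. That such changes preserve algebraic relations is a known principle in the Galois theory of linear differential equations \cite{PS}. Our functions need not satisfy such equations, so we prove the version that is needed.

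The first step is to separate the exponential terms. For real $\theta$, consider the contour in $\Lambda$ that comes in along $\arg s=\theta-\pi$, follows the circle $|s|=r$ counterclockwise, and leaves along $\arg s=\theta+\pi$. The integral of $\rme^{st}F_j(s)/(2\pi\rmi)$ over it converges for $|\arg t+\theta|<\pi/2$. By (\ref{regvar}), for large $r$ no poles are met when $\theta$ changes slightly. These integrals therefore continue $f_j$ analytically to $\Lambda$.

Call $\theta$ regular if none of the $F_j$ has a pole on the rays $\arg s=\theta\pm\pi$. The other values of $\theta$ form a locally finite set. For regular $\theta$, shrinking the circle gives
\begin{equation}
f_j=T_j+X_j,\qquad X_j(t)=\sum_{|\arg p-\theta|<\pi}\mathop{\mathrm{Res}}_{s=p}\,\rme^{st}F_j(s).
\label{split}
\end{equation}
Here $X_j$ is a finite sum of terms $P(t)\rme^{qt}$, with $P$ a polynomial and with frequency $q\ne0$ the projection of $p$ to $\mathbb C$. For large $|t|$ the remainder $T_j$ is the contour integral with $r=1/|t|$. It grows at most polynomially in every closed subsector of $|\arg t+\theta|<\pi/2$.

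Since $T_j$ does not change under small changes of $\theta$, the polynomial bound holds in a wider sector
\begin{equation}
|\arg t+\theta|\le\pi/2+\varepsilon,\qquad|t|\ge1 .
\label{sector}
\end{equation}
Let $\mathcal R_\theta$ be the ring of analytic functions on $\Lambda$ that are polynomially bounded in (\ref{sector}) for some $\varepsilon>0$. It contains the $T_j$ and all polynomials in $t$.

Exponentials with distinct frequencies are linearly independent over $\mathcal R_\theta$. To see this, suppose that $\sum_qH_q(t)\rme^{qt}=0$, with finitely many nonzero $H_q\in\mathcal R_\theta$. Choose $\chi$ so close to $-\theta$ that the half-plane $t=\rme^{\rmi\chi}(1+z)$, $\mathrm{Re}\,z\ge0$, lies in the relevant sectors, and such that the numbers $\mathrm{Re}\,(\rmi q\rme^{\rmi\chi})$ are distinct. For the $q$ that maximizes this number, $H_q$ decays exponentially along $z=\rmi v$, $v\to+\infty$. After division by a power of $t$, it is bounded in the half-plane. But a bounded analytic function $H\not\equiv0$ in a half-plane satisfies $\int(1+v^2)^{-1}\log|H(\rmi v)|\,\rmd v>-\infty$ \cite{Garnett}. This is a contradiction.

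The second step is to cross a non-regular direction $\theta_*$. Take regular values $\theta_-<\theta_*<\theta_+$ with no other non-regular value between them. Denote the corresponding decompositions (\ref{split}) by $T_j^\pm+X_j^\pm$, and define the jumps
\begin{equation}
Y_j=T_j^+-T_j^-=X_j^--X_j^+ .
\end{equation}
Thus $Y_j$ is the sum of the residues on $\arg s=\theta_*-\pi$ minus the sum of those on $\arg s=\theta_*+\pi$. The frequencies of all four jumps lie on one open half-line from the origin, so no nonempty sum of them is zero.

Let $Q$ be a polynomial in four variables with coefficients in $\mathbb C[t]$. We claim that
\begin{equation}
Q(T_1^-,\ldots,T_4^-)=0\quad\Longleftrightarrow\quad Q(T_1^+,\ldots,T_4^+)=0 .
\label{transfer}
\end{equation}
Indeed, $Q(T^-)=Q(T^+-Y)$ equals $Q(T^+)$ plus terms with nonzero frequencies and coefficients in $\mathcal R_{\theta_+}$. If it vanishes, independence gives $Q(T^+)=0$. The converse follows in the same way.

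Now insert $f_j=T_j^-+X_j^-$ in (\ref{equal}). By independence the coefficient of each exponential vanishes, and each coefficient has the form $Q(T^-)$. By (\ref{transfer}) we may replace $T_j^-$ by $T_j^+$ while keeping $X_j^-$. This replaces $f_j$ by $f_j+Y_j$. Starting from $\theta_+$ instead, we may replace $f_j$ by $f_j-Y_j$. Hence
\begin{equation}
(f_1+\lambda Y_1)(f_2+\lambda Y_2)=(f_3+\lambda Y_3)(f_4+\lambda Y_4)
\label{pencil}
\end{equation}
holds for $\lambda=0,\pm1$. Both sides are at most quadratic in $\lambda$, so it holds identically. Divide by (\ref{equal}) and compare linear factors over the field of meromorphic functions on $\Lambda$. The result is an equality of unordered pairs,
\begin{equation}
\{Y_1/f_1,\;Y_2/f_2\}=\{Y_3/f_3,\;Y_4/f_4\}.
\label{pairs}
\end{equation}

Suppose that $Y_1\ne0$ for some $\theta_*$. Then $f_jY_1=f_1Y_j$ for $j=3$ or $j=4$. Write $Y_1=\sum P_q\rme^{qt}$ and $Y_j=\sum\hat P_q\rme^{qt}$, and use (\ref{split}) at $\theta_-$. Independence shows that $T_j^-P_q-T_1^-\hat P_q$ is a polynomial for every $q$.

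If two of the vectors $(P_q,\hat P_q)$ were independent over $\mathbb C(t)$, Cramer's rule would give a polynomial $P\ne0$ for which $PT_1^-$ is a polynomial. Then $PY_1=PT_1^+-PT_1^-$ would belong to $\mathcal R_{\theta_+}$, and independence would force $Y_1=0$. So these vectors are proportional, and $Y_j/Y_1$ is a rational function of $t$. In view of (\ref{equal}), there is a nonzero rational function $R$ such that either
\begin{equation}
f_3=Rf_1,\qquad f_2=Rf_4,
\label{direct}
\end{equation}
or
\begin{equation}
f_4=Rf_1,\qquad f_2=Rf_3 .
\label{crossed}
\end{equation}
By symmetry the same alternative holds if $Y_3\ne0$ for some $\theta_*$.

The third step deals with the remaining case, in which $Y_1=Y_3=0$ for every $\theta_*$. Then $1/A$ has the same principal part at all points of $\Lambda$ that lie over a given point of $\mathbb C$. Since $\varphi$ is not a point mass, $A$ has a zero $p$, and so
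\[
\int\rme^{2\pi\rmi k\alpha}p^\alpha\varphi(\rmd\alpha)=0,\qquad k\in\mathbb Z .
\]
Thus the measure $p^\alpha\varphi(\rmd\alpha)$ vanishes when $\alpha$ is reduced modulo $1$. If $-b$ is the projection of $p$, this says that the part of $\varphi$ on $(1,2]$, shifted down by $1$, is $1/b$ times the part on $(0,1]$. Hence $b>0$ and $A(s)=(s+b)A_0(s)$, where $A_0$ has a positive weight on $(0,1]$.

A zero of $A_0$ would also repeat on every sheet, and the same argument would make the weight of $A_0$ vanish. So $A_0$ has no zeros, and $A_0=as^\alpha$ with $0<\alpha\le1$. The residues of $1/A$ over $-b$ are equal only if $\alpha=1$. We conclude that
\[
A(s)=as(s+b),\qquad f_1(t)=(1-\rme^{-bt})/(ab).
\]
Likewise $\hat A=\hat as(s+\hat b)$, unless $\hat\varphi$ is a point mass, in which case we set $\hat b=\infty$.

Suppose $b\ne\hat b$. Exchanging the models if necessary, we may assume $b<\hat b$. At the regular value $\theta=1$ we have $f_2=T_2+c\,\rme^{-bt}$ with $c$ constant, while $f_3f_4$ contains no term of frequency $-b$. The coefficient of $\rme^{-bt}$ in (\ref{equal}) then gives $T_2=c$, so that $f_2=c(1+\rme^{-bt})$. This is impossible, because $\ind_0f_2=2-\gamma_+$ is finite and positive. Hence $b=\hat b$, and (\ref{direct}) holds with $R$ constant.

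The last step is to show that $R$ is always constant. Let $R$ behave like $t^l$ at $0$ and like $t^k$ at $\infty$, where $l$ and $k$ are integers. By (\ref{ind0}) the ratios $f_1/f_2$ and $f_3/f_4$ have indices $\gamma_+-1$ and $\hat\gamma_+-1$ at $0$, both in $(-1,1)$. One of $f_3/f_4$ and $f_4/f_3$ equals $R^2f_1/f_2$. Hence $|2l|<2$, and $l=0$.

We also compare poles. If $f_j=Rf_i$ with $R=P_1/P_2$, then
\[
P_2(-\rmd/\rmd s)F_j=P_1(-\rmd/\rmd s)F_i
\]
on $\Lambda$. A differential operator with constant coefficients raises the order of a pole by exactly its own order, and creates no poles. So $F_i$ and $F_j$ have the same poles, and at each of them the orders satisfy $\nu_j=\nu_i+k$.

Consider (\ref{direct}). Exchanging the models if necessary, we may assume $k\ge0$. By (\ref{indinf}), $\hat\alpha_-=\alpha_-+k$. If $k\ge1$, then $\hat\alpha_-\ge1$ and equality holds in (\ref{indinf}) for $f_4$. This gives
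\[
\ind_\infty f_2=k+\hat\alpha_--\hat\gamma_-=\alpha_-+2k-\hat\gamma_->\alpha_-,
\]
contrary to (\ref{indinf}) for $f_2$. So $k=0$. Then $A$ and $\hat A$ have the same zeros and multiplicities, and $\hat A=\kappa s^\rho A$. Since $l=0$ we have $\hat\alpha_+=\alpha_+$, hence $\rho=0$. Thus $R=1/\kappa$, and
\begin{equation}
\hat\varphi=\kappa\varphi,\qquad\hat\psi=\kappa^2\psi .
\label{scale}
\end{equation}

Consider next (\ref{crossed}). Every pole of $F_2$ is a pole of $F_1$, and every pole of $F_4$ is a pole of $F_3$. So all four functions have the same poles, and there is at least one. At each pole
\begin{equation}
\nu_4=\nu_1+k\ge\nu_2+k=\nu_3+2k\ge\nu_4+2k ,
\label{orders}
\end{equation}
whence $k\le0$. From $l=0$ we get $\gamma_++\hat\gamma_+=2$. The relations (\ref{crossed}) are symmetric in the two models, so we may assume $\gamma_+\le1$. Then equality holds in (\ref{indinf}) for $f_2$, and $f_2=Rf_3$ gives
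\begin{equation}
\hat\alpha_+=\alpha_++1-\gamma_+,\qquad\hat\alpha_-=\alpha_-+1-\gamma_--k .
\label{shift}
\end{equation}
If $k\le-1$, then $\hat\alpha_-\ge1$, and $f_4=Rf_1$ gives $\hat\alpha_--\hat\gamma_-=\alpha_--1+k$. Combined with (\ref{shift}) this yields $\gamma_-+\hat\gamma_-=2-2k\ge4$, which is impossible.

So $k=0$, and (\ref{orders}) shows that $\nu_1=\nu_3$. Again $\hat A=\kappa s^\rho A$, and now (\ref{shift}) gives $\rho=1-\gamma_+=1-\gamma_-$. Hence $\psi$ is a point mass, $F_3$ is a multiple of $F_2$, and $R$ is constant. Explicitly,
\begin{equation}
\psi=c^2\delta_\gamma,\qquad\hat\psi=\kappa^2c^2\delta_{2-\gamma},\qquad\hat A(s)=\kappa s^{1-\gamma}A(s).
\label{dual}
\end{equation}
Under (\ref{scale}) or (\ref{dual}), the functions $G$ and $G_C$ are multiplied by reciprocal constants and possibly exchanged. The covariance (\ref{cov}) is therefore unchanged.

The hypothesis on $\varphi$ is necessary. If $A=as^\alpha$, then (\ref{product}) gives
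\[
\sigma^2(t)=\frac1{a^2}\int\frac{t^{2\alpha-\gamma}\,\psi(\rmd\gamma)}{(2\alpha-\gamma)\sin(\pi\gamma/2)\Gamma(\alpha)\Gamma(\alpha+1-\gamma)} .
\]
For small $\varepsilon>0$, lower $\alpha$ by $\varepsilon$ and every $\gamma$ by $2\varepsilon$. A positive reweighting of $\psi$ then restores the same MSD. By (\ref{cov}), the derivative of $K$ along the diagonal direction is $G(t)G_C(t')+G_C(t)G(t')$, which determines $G$ and $G_C$ up to constants and order. Since $G$ is now proportional to $t^{\alpha-\varepsilon-1}$, each law occurs for at most two values of $\varepsilon$. This completes the proof of the main result.

\medskip\noindent\textbf{(III)} \emph{If $\varphi$ is not a point mass, every model with the same MSD on some time interval is related to $(\varphi,\psi)$ by (\ref{scale}) or (\ref{dual}) for some $\kappa>0$, and defines a process with the same law. If $\varphi$ is a point mass, there is a continuum of models with the same MSD at all times and pairwise different laws.}
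\medskip

The duality (\ref{dual}) exchanges the Hurst indices $H$ and $1-H$. It explains the observation in \cite{EL12} that both $\alpha=1$ and $\alpha=\gamma$ produce fractional Brownian motion, and it belongs to the known transformations between fractional Brownian motions of different index \cite{Jost,Picard}. What (III) adds is that there is no other ambiguity. With at least two derivative orders and at least two noise orders, the MSD determines both weights up to the scale factor in (\ref{scale}).

For multi-term equations finitely many values of the MSD are enough. We use Theorem 2 of Sontag \cite{Sontag}. It states that if a function is real analytic jointly in $r$ parameters and an input, both ranging over connected manifolds, then almost every set of $2r+1$ inputs separates all pairs of parameter values that can be separated at all.

Let $\alpha_1$ be the largest order, and expand $1/A=\sum_ku_ks^{-\alpha_1-d_k}$ geometrically about its leading term. Write $C=\sum_jb_js^{\gamma_j-1}$. Then (\ref{product}) gives
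\[
\sigma^2(t)=\sum_{j,k,k'}\frac{2b_ju_ku_{k'}\,t^{2\alpha_1-\gamma_j+d_k+d_{k'}}}{(2\alpha_1-\gamma_j+d_k+d_{k'})\Gamma(\alpha_1+d_k)\Gamma(\alpha_1+1-\gamma_j+d_{k'})} .
\]
The $u_k$ grow at most geometrically and the $d_k$ grow linearly with the degree of the term. By Stirling's formula the series converges locally uniformly, also for nearby complex parameters. It is thus analytic in $t>0$ and in the $2(m+n)$ parameters on the convex set defined by $a_1>0$, $2\alpha_1>\gamma_j$ for all $j$, and $\alpha_1>\alpha_i$ for $i\ge2$. Vanishing coefficients are allowed in this set. Hence, for almost every choice of $4(m+n)+1$ times, two equations with at most $m$ derivatives and at most $n$ noises that have the same MSD at those times have the same MSD at all times, and (III) applies to them.

\section{Concluding remarks}
\label{sec:conclude}
The MSD of the multi-fractional equation (\ref{model}) has been described at all times, and the attainable sequences of exponents have been found. The two mechanisms identified in \cite{EL12} turn out to differ in a basic way. Acceleration requires one new noise for each rise of the exponent, and its total amount is bounded. Retardation requires one new derivative for each fall, and a single such term is enough for the MSD to determine the process.

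The start from rest is essential in (III). If $\alpha_+<2$ and $\varepsilon$ is small, one may multiply $A$ by $1+s^\varepsilon$ and $S$ by $|1+(\rmi\omega)^\varepsilon|^2$ without leaving the class. The stationary spectrum $S(\omega)/|A(\rmi\omega)|^2$ is unchanged, in line with \cite{Lucente,Netz}, but by (III) the MSD from rest is different. Random initial data can also destroy uniqueness. With $\xi_1$ a white noise, consider $\ddot x+\dot x=\sqrt2\,\xi_1$ and $\ddot x+2\dot x=2\sqrt2\,\xi_1$. Give each $x(0)=0$ and an independent centered Gaussian initial velocity of variance $2$. The two processes have different covariances, but both have the MSD $2t-1+\rme^{-2t}$.

Finally, (III) is a uniqueness statement for exact data within the class (\ref{model}). Its proof uses analytic continuation and gives no estimate of the effect of measurement errors. Such estimates, and an extension to noise weights whose support reaches $0$ or $2$, remain open.

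\end{document}
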